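# Global asymptotic stability and the optimal threshold for 2D MHD with horizontal dissipation near a background field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the MHD equations on $\mathbb R^2$ near the field $\gamma e_2$, with viscosity $\nu$ and magnetic diffusivity $\mu$ acting only in $x_1$. For $\nu=\mu$, every $H^2$ perturbation, of any size, stays bounded and tends to zero in $H^2$. For arbitrary $\nu,\mu\le\gamma$, the solution is bounded by an absolute multiple of its initial norm for data of size $c\sqrt{\min(\nu,\mu)\gamma}$. This size is optimal when $\nu=\mu\ll\gamma$.

## 1. Introduction

Let $\nu,\mu,\gamma>0$ and consider, on $\mathbb R^2$,

$$
\begin{aligned}
&\partial_tu-\nu\partial_1^2u+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\gamma\partial_2b,\\
&\partial_tb-\mu\partial_1^2b+u\cdot\nabla b-b\cdot\nabla u=\gamma\partial_2u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
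\end{aligned}\tag{1.1}
$$

Put $z^\pm=u\pm b$, $z=(z^+,z^-)$, $\nu_m=\min(\nu,\mu)$ and $\nu_M=\max(\nu,\mu)$. Data are always divergence free. A solution satisfies $z\in C_tH^2$ and $\partial_1z\in L^2_tH^2$ on compact time intervals. We use the standard local theory [1, Remark 2.1]: each $z_0\in H^2$ gives a unique local solution, which continues as long as $\|z\|_{H^2}$ stays bounded.

### Previous results

The best stability result for (1.1) that I know is due to Wu, Yan, Zhu and Zhu [1, Theorems 1.1, 1.2 and Remark 1.6]. If

$$
\|z_0\|_{H^2}\le c\min\Big\{\nu_m^{2/3}\gamma^{1/3},\ (\nu_m/\nu_M)^{1/4}\sqrt{\nu_m\gamma},\ \gamma\sqrt{\nu_m/\nu_M}\Big\},\tag{1.2}
$$

then the solution is global and

$$
\sup_{t\ge0}\|z\|_{H^2}^2+\int_0^\infty\big(\nu\|\partial_1u\|_{H^2}^2+\mu\|\partial_1b\|_{H^2}^2\big)dt\le C\|z_0\|_{H^2}^2 .\tag{1.3}
$$

Decay is not proved there. For full dissipation, Jiang, Ren and Zhou [2] obtained the same power $\gamma^{1/3}$. Thresholds independent of the viscosity are known in spatially weighted spaces, see [6].

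Without a background field, the preprint [3] announces global well-posedness for large $H^1$ data, a problem left open in [4]. For Navier–Stokes with dissipation in one direction, the recent uniform $H^2$ bound of [7] assumes smallness, symmetry and weights.

### New results

**Theorem 1 (no smallness).** *Let $\nu=\mu>0$ and $\gamma>0$. For every $z_0\in H^2$ the solution is global, and*

$$
\sup_{t\ge0}\|z\|_{H^2}^2+\int_0^\infty\|\partial_1z\|_{H^2}^2\,dt<\infty,\qquad \lim_{t\to\infty}\|z(t)\|_{H^2}=0 .
$$

**Theorem 2 (square-root threshold).** *There are absolute constants $c,C>0$ such that, for all $\nu,\mu,\gamma>0$, the condition*

$$
\|z_0\|_{H^2}\le c\min\Big\{\sqrt{\nu_m\gamma},\ \gamma\sqrt{\nu_m/\nu_M}\Big\}\tag{1.4}
$$

*implies that the solution is global, satisfies (1.3), and tends to zero in $H^2$.*

**Theorem 3 (optimality).** *For every $M\ge1$ there is $K$ with the following property. If $\nu=\mu$ and $K\sqrt{\nu\gamma}\le\varepsilon\le\gamma/K$, then some $z_0\in C_c^\infty$ satisfies $\|z_0\|_{H^2}\le\varepsilon$ and $\sup_t\|z(t)\|_{H^2}>M\varepsilon$.*

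The minimum in (1.4) is never smaller than that in (1.2). For $\gamma=1$ and $\nu,\mu\le1$, it replaces the exponent $3/4$ of [1] (or $2/3$ when $\nu=\mu$) by $1/2$.

For $\nu=\mu$, the background field is thus globally asymptotically stable in $H^2$. When also $\nu\ll\gamma$, large transient growth begins at size $\sqrt{\nu\gamma}$. The bound in Theorem 1 is not quantitative, and large data with $\nu\ne\mu$ are not treated.

### Credit for methods

Lemma 2.1 is a form of Glimm's interaction estimate [11] and of the Lai–Shao–Zhou div–curl lemma used in [1, 2]. The weight in Lemma 3.1 is a ghost weight [8, 6] built from the solution, as in [5]. The cross term and the integration by parts in time in Section 4 extend computations in [1].

Lebesgue bounds on one component, frequency splitting of the pressure and logarithmic inequalities come from [4, 9, 10]. I have seen only the abstract of [3], which also mentions moment bounds for the horizontal components. Steps 1–3 of Section 3 may overlap with it, and I claim no priority for finite-time regularity. The new content of Theorem 1 is the uniform bound and the decay.

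The mechanism behind Theorem 3 is phase mixing of Alfvén waves [12].

## 2. Preliminaries

Replacing $z$ by $\gamma^{-1}z(t/\gamma,x)$ changes $(\nu,\mu,\gamma)$ to $(\nu/\gamma,\mu/\gamma,1)$. **From now on $\gamma=1$.**

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^2)$, and $|\cdot|_r$ for the $L^r$ norm in $x_1$ at fixed $(t,x_2)$. We set $\|f\|_{H^m}^2=\sum_{k\le m}\|\nabla^kf\|_2^2$, and $\iint$ denotes integration in $(t,x_2)$. We constantly use

$$
|f|_\infty^2\le|f|_2|\partial_1f|_2,\qquad \sup_{x_2}|f|_2^2\le\|f\|_2\|\partial_2f\|_2 .
$$

These give $\nabla z\in L^4_tL^\infty$ locally in time, so mollification and Friedrichs' commutator lemma justify the energy identities below. The two signs are symmetric, and we often treat only one.

### Identities

With $\mathcal L^\pm=\partial_t\mp\partial_2+z^\mp\cdot\nabla$ and $\Gamma^\pm=\nu\partial_1u\pm\mu\partial_1b$, the system is

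$$
\mathcal L^\pm z^\pm+\nabla p=\partial_1\Gamma^\pm .
$$

For each sign put

$$
d=\partial_1z_1=-\partial_2z_2,\qquad a=\partial_1z_2,\qquad w=\partial_2z_1,\qquad \omega=a-w .
$$

Then $\partial_2a=-\partial_1d$ and $\partial_1w=\partial_2d$. Taking the divergence and the curl gives

$$
-\Delta p=\partial_jz_i^+\,\partial_iz_j^-=\operatorname{div}\big(z_1^+\partial_1z^-+z_1^-\partial_1z^+\big),\tag{2.1}
$$

$$
\mathcal L^\pm\omega^\pm-\partial_1\operatorname{curl}\Gamma^\pm=Q^\pm:=d^\mp\omega^\pm-d^\pm\omega^\mp+2(d^\pm a^\mp-d^\mp a^\pm).\tag{2.2}
$$

Since $z_2=\partial_1\Delta^{-1}\omega$, we also have

$$
(\partial_t\mp\partial_2)z_2^\pm=\partial_1(F^\pm+\Gamma_2^\pm),\qquad F^\pm=-\Delta^{-1}\operatorname{curl}(z^\mp\cdot\nabla z^\pm).\tag{2.3}
$$

Both $p$ and $F^\pm$ are sums of double Riesz transforms of the products $z_i^+z_j^-$.

A *factor of order $n$* is a component of $\nabla^nz^+$ or $\nabla^nz^-$. It is *horizontal* if, up to sign, it is a component of $\nabla^{n-1}\partial_1z$. All derivatives of $z_2$ are horizontal.

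For $|\alpha|\le2$, the commutator $C_\alpha^\pm=[\partial^\alpha,z^\mp\cdot\nabla]z^\pm$ is a sum of terms

$$
\partial^\beta z_j^\mp\;\partial_j\partial^{\alpha-\beta}z^\pm,\qquad 0\ne\beta\le\alpha .\tag{2.4}
$$

Each has a horizontal factor and a factor of order one. Put the latter in $L^\infty_{x_2}L^2_{x_1}$ and the other factor in $L^2$, and test with $\partial^\alpha z^\pm\in L^2_{x_2}L^\infty_{x_1}$. This gives

$$
\tfrac d{dt}\|z\|_{H^2}^2+2\nu_m\|\partial_1z\|_{H^2}^2\le C\|\partial_1z\|_{H^1}\|z\|_{H^2}^{3/2}\|\partial_1z\|_{H^2}^{1/2}.
$$

By Young's and Gronwall's inequalities,

$$
\text{the solution continues past }T<\infty\text{ if }\int_0^T\|\partial_1z\|_{H^1}^2dt<\infty.\tag{2.5}
$$

### Interaction estimates

Define

$$
\rho^\pm=\sum_{k\le2}|\nabla^kz^\pm|_2^2,\qquad I(t)=\int\rho^+\rho^-dx_2,\qquad\Lambda(t)=\|\partial_1z\|_{H^2}^2 .
$$

If $f,g$ are factors of opposite signs and of orders at most two, not both two, then $\|fg\|_2\lesssim I^{1/2}$. With (2.1) and the algebra property of $H^2$, this yields

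$$
\|p\|_{H^3}+\|F\|_{H^2}+\|C_\alpha\|_2\lesssim I^{1/2},\qquad \|\nabla p\|_{H^2}+\|\partial_1F\|_{H^2}\lesssim\|z\|_{H^2}\Lambda^{1/2}.\tag{2.6}
$$

Moreover, if $|h|_2^2\le\rho^\pm$, then

$$
\int\Big|\int C_\alpha^\pm\cdot h\,dx_1\Big|dx_2\lesssim I^{1/2}\big(\Lambda^{1/2}+\|\partial_1h\|_2\big).\tag{2.7}
$$

To see this, write (2.4) as $fg$. If $j=1$, then $g$ is horizontal, and

$$
|f|_2|g|_2|h|_\infty\le(\rho^+\rho^-)^{1/2}|g|_2^{1/2}|\partial_1h|_2^{1/2}.
$$

If $j=2$, then $f=\pm\partial_1\tilde f$ with $\tilde f$ of order at most one. Integrate by parts in $x_1$ and use $|\tilde f|_\infty^2\le\rho^\mp$.

**Lemma 2.1.** *On a compact time interval $J$, let $0\le\varrho^\pm\in C_tL^1(\mathbb R)$ satisfy*

$$
\partial_t\varrho^\pm+\partial_2(j^\pm+\pi^\pm)\le G^\pm,\qquad \tfrac12\varrho^\pm\le\mp j^\pm\le\tfrac32\varrho^\pm,
$$

*where $0\le G^\pm\in L^1$ and $\pi^\pm\in L^1_tW^{1,1}$. Put $m=\sup_J\int(\varrho^++\varrho^-)$. Then*

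$$
\iint\varrho^+\varrho^-\le m^2+m\iint(G^++G^-)+\iint\big(|\pi^+|\varrho^-+|\pi^-|\varrho^+\big)<\infty .
$$

*Proof.* Let $\chi_n$ be smooth nondecreasing approximations of $\mathbf 1_{(0,\infty)}$. The quantity $\int_{\mathbb R^2}\chi_n(x-y)\varrho^+(x)\varrho^-(y)\,dx\,dy$ lies in $[0,m^2]$. Its time derivative is at most

$$
\int_{\mathbb R^2}\chi_n'(x-y)\big[-\varrho^+(x)\varrho^-(y)+\pi^+(x)\varrho^-(y)-\varrho^+(x)\pi^-(y)\big]dx\,dy+m\int(G^++G^-).
$$

Integrate in time and let $n\to\infty$. Use Fatou's lemma for the first term and dominated convergence for the terms with $\pi^\pm$. ∎

**Proposition 2.2.** *Suppose $\|z_2\|_\infty\le\frac12$ on a compact interval $J$. Put*

$$
X=\sup_J\|z\|_{H^2}^2,\quad D=\int_J\Lambda,\quad B=\int_JI,\quad \mathcal G=\int_J\|\Gamma\|_{H^2}\Lambda^{1/2}.
$$

*Then $B<\infty$ and, with an absolute constant,*

$$
B\lesssim X^2+X\mathcal G+XB^{1/2}\min(D,X|J|)^{1/2}+\min\big(X^{1/2}B,\ X^{3/4}B^{3/4}D^{1/4}\big).
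$$

*If $\nu=\mu$, the term $X\mathcal G$ may be omitted.*

*Proof.* The local energy identities for $\rho^\pm$ have the form required in Lemma 2.1, with

$$
j^\pm=\sum_{k\le2}\int(\mp1+z_2^\mp)|\nabla^kz^\pm|^2dx_1,\qquad \pi^\pm=2\sum_{k\le2}\int\nabla^kp\cdot\nabla^kz_2^\pm\,dx_1 .
$$

Here $\pi^\pm\in L^1_tW^{1,1}$ because $p,z_2\in L^2_tH^3$.

The diffusion contributes $O(\mathcal G)$ to $\iint G^\pm$, and it has the favourable sign if $\nu=\mu$. By (2.6) and (2.7), the commutators contribute $O(B^{1/2}\min(D,X|J|)^{1/2})$. Finally, (2.6) gives

$$
\int|\pi^\pm|\rho^\mp dx_2\lesssim\|p\|_{H^2}^{1/2}\|\nabla p\|_{H^2}^{1/2}I^{1/2}X^{1/2}\lesssim\min\big(X^{1/2}I,\ X^{3/4}I^{3/4}\Lambda^{1/4}\big).\qquad∎
$$

**Proposition 2.3 (decay).** *Let $z$ be global and bounded in $H^2$, with $\Lambda\in L^1(0,\infty)$ and $\|z_2\|_\infty\le\frac12$ for $t\ge T_0$. Then $\|z(t)\|_{H^2}\to0$.*

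*Proof.* Constants here may depend on the solution. Proposition 2.2 and Young's inequality give $I\in L^1(T_0,\infty)$.

Let $\zeta=\zeta_0(x_1/R)$, where $0\le\zeta_0\le1$ is smooth, vanishes on $[-1,1]$, and equals one outside $[-2,2]$. Test the equation for $\partial^\alpha z^\pm$ with $\zeta\partial^\alpha z^\pm$. The transport and pressure terms are $O(R^{-1}I^{1/2})$, and the diffusion term is $O(\Lambda+R^{-1}\Lambda^{1/2})$. With (2.7) we obtain

$$
\frac d{dt}\int\zeta\sum_{k\le2}|\nabla^kz|^2dx\le C(I+\Lambda+R^{-2}).
$$

The strip $|x_1|\le2R$ contributes at most $CR\Lambda^{1/2}$ to $\|z\|_{H^2}^2$. Hence, for $t>T\ge T_0$,

$$
\|z(t)\|_{H^2}^2\le\int\zeta\sum_{k\le2}|\nabla^kz(T)|^2dx+C\int_T^\infty(I+\Lambda)+CtR^{-2}+CR\Lambda(t)^{1/2}.
$$

Choose $t_n\to\infty$ with $t_n\Lambda(t_n)\to0$, and take $R=L\sqrt{t_n}$. Let $n$, then $L$, then $T$ tend to infinity. This gives $\liminf_{t\to\infty}\|z\|_{H^2}=0$. The same computation with $\zeta=1$ gives $\frac d{dt}\|z\|_{H^2}^2\le C(I+\Lambda)$, so the limit exists. ∎

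## 3. Proof of Theorem 1

Replacing $z$ by $z(\nu t,\nu x)$, we may assume $\nu=\mu=1$. Let $T^*$ be the lifespan and put $\delta(t)=\|\partial_1z\|_2^2$. Constants in this section may depend on $z_0$. The energy identity gives $\|z\|_2\le C$ and $\int_0^{T^*}\delta\le C$.

We first show that the solution is global and that $z_2$ eventually becomes small. After that time the two waves really travel in opposite directions, and we derive estimates that are linear in the top-order energy.

### Step 1. The horizontal components

By (2.1) and Sobolev's inequality,

$$
\|p\|_r\le C_r\|z_1\|_r\,\delta^{1/2},\qquad2<r<\infty.\tag{3.1}
$$

Test the equation for $z_1^\pm$ with $|z_1^\pm|^{r-2}z_1^\pm$ and integrate the pressure term by parts:

$$
\frac1r\frac d{dt}\|z_1^\pm\|_r^r+\frac{r-1}2\int|z_1^\pm|^{r-2}|d^\pm|^2dx\le\frac{r-1}2\int p^2|z_1^\pm|^{r-2}dx\le C_r\,\delta\,\|z_1\|_r^r .
$$

Summing over the signs and using Gronwall's inequality, we get

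$$
\sup_{t<T^*}\|z_1\|_r\le C_r\quad(2\le r<\infty),\qquad\int_0^{T^*}\!\!\int|z_1^\pm||d^\pm|^2dx\,dt\le C.\tag{3.2}
$$

### Step 2. The vertical components

Let $P_k$, $k=1,2,4,\dots$, be inhomogeneous Littlewood–Paley projections in $x_1$. Let $S_l$ be a smooth cutoff to $|\xi_2|\lesssim l$. For $P=P_k$ or $P=P_{\le k}$, Bernstein's inequality, the identity $\partial_2z_2=-\partial_1z_1$ and the bound $\|z_1\|_4\le C$ give

$$
\|PS_lz_2\|_\infty\le C(kl)^{1/r}\|Pz_2\|_r,\qquad\|P(1-S_l)z_2\|_\infty\le Ck^{5/4}l^{-3/4}.\tag{3.3}
$$

Taking $r=2$ and $l=k^{3/5}$ gives $\|P_kz_2\|_\infty\le Ck^{4/5}$. By interpolation, the same bound holds in every $L^r$ with $r\ge2$.

Fix $T<T^*$ and put $A=\sup_{[0,T]}\|z_2\|_8$. Then $\|F\|_4\le C(1+A)^2$. Equation (2.3) reads

$$
(\partial_t\mp\partial_2-\partial_1^2)z_2^\pm=\partial_1F^\pm .
$$

For $k\ge2$, its propagator has $L^4$ norm at most $Ce^{-ck^2t}$ on the range of $P_k$. Since $z_0\in W^{1,4}$, Duhamel's formula gives

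$$
\|P_kz_2\|_4\le Ck^{-1}(1+A)^2 .
$$

This also holds for $k=1$, by the previous paragraph. Interpolating with the $L^\infty$ bound, we find $\|P_kz_2\|_8\le Ck^{-1/10}(1+A)$. Thus, for every dyadic $K$,

$$
A\le CK^{4/5}+CK^{-1/10}(1+A).
$$

Taking $K$ large gives $A\le C$, independently of $T$.

Now (3.3) with $r=4$ and $l=k^2$ gives $\|P_kz_2\|_\infty\le Ck^{-1/4}$. Summing and using (3.3) once more, we obtain on $[0,T^*)$

$$
\|z_2\|_\infty\le C,\qquad\|z_2-P_{\le K}S_{K^2}z_2\|_\infty\le CK^{-1/4}.\tag{3.4}
$$

In particular $\|p\|_r\le C_r$ for $2\le r<\infty$.

### Step 3. The solution is global

Suppose $T^*<\infty$.

*Exponential moments.* For $\lambda\ge1$ and $f=z_1^\pm$, put $g=g^\pm=\operatorname{sgn}(f)(e^{\lambda|f|}-1)$. The chain rule gives

$$
\frac12\frac d{dt}\|g\|_2^2+\|\partial_1g\|_2^2\le\lambda\int p\,\partial_1(g+g|g|)\,dx .
$$

The term linear in $g$ is at most $C\lambda\|\partial_1g\|_2$. In the other term, split $p=p_{\rm lo}+p_{\rm hi}$ smoothly at $|\xi|\sim\lambda^{12}$.

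The trace theorem gives $\sup_{x_2}|p_{\rm lo}|_{\dot H^{1/2}}\lesssim\|\nabla p_{\rm lo}\|_2$. For $G=g|g|$ we have $|G|_{\dot H^{1/2}}^2\le|G|_2|\partial_1G|_2\le2|g|_2^2|\partial_1g|_2^2$. So $p_{\rm lo}$ contributes at most

$$
C\lambda\|\nabla p_{\rm lo}\|_2\|g\|_2\|\partial_1g\|_2 .
$$

By (2.1) and (3.2), $\|\nabla p\|_{8/5}\le C\delta^{1/2}$. The dyadic piece $p_k$ at $|\xi|\sim k$ therefore satisfies

$$
\sup_{x_2}|p_k|_4\lesssim k^{1/4}\|p_k\|_{8/5}^{1/3}\|p_k\|_{16}^{2/3}\le Ck^{-1/12}\delta^{1/6}.
$$

Hence $\lambda\sup_{x_2}|p_{\rm hi}|_4\le C\delta^{1/6}$, and $p_{\rm hi}$ contributes at most $C\delta^{1/6}\|g\|_2^{3/4}\|\partial_1g\|_2^{5/4}$.

Put $H_\lambda(t)=\log(1+\|g^+\|_2^2+\|g^-\|_2^2)$. Young's inequality yields

$$
H_\lambda'\le C\lambda^2\big(1+\|\nabla p_{\rm lo}\|_2^2\big)+C\delta .\tag{3.5}
$$

Split $z_1^\pm$ in (2.1) at any height $\phi\ge0$. Bernstein's inequality from $L^1$ to $L^2$ gives

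$$
\|\nabla p_{\rm lo}\|_2\le C\Big(\phi+\lambda^{12}\max_\pm\big\|z_1^\pm\mathbf 1_{|z_1^\pm|>\phi}\big\|_2\Big)\delta^{1/2}.\tag{3.6}
$$

*A recursion.* Fix $t_0<T^*$, and put $\eta=\int_{t_0}^{T^*}\delta$ and $H(\lambda)=\sup_{[t_0,T^*)}H_\lambda$. This supremum is finite by (3.5) and (3.6) with $\phi=0$. Since $z_1(t_0)\in L^2\cap L^\infty$, we have $H_\lambda(t_0)=O(\lambda)$.

For $r\ge0$, let $\Phi(r)$ be the least $\phi\ge1$ such that $\|z_1^\pm\mathbf 1_{|z_1^\pm|>\phi}\|_2^2\le e^{-r}$ on $[t_0,T^*)$ for both signs. The function $\Phi$ is nondecreasing. Since $f^2\le e^{-\lambda|f|}g^2$,

$$
\Phi(r)\le1+\frac{r+H(\lambda)}\lambda\qquad(\lambda\ge1).\tag{3.7}
$$

In particular $\Phi(r)=O(1+r)$. Taking $\phi=\Phi(24\log\lambda)$ in (3.6) and integrating (3.5), we get

$$
H(\lambda)\le\lambda^2\big(C_1+C_2\,\eta\,\Phi(24\log\lambda)^2\big),
$$

where $C_1\ge1$, and $C_2$ does not depend on $t_0$. Choose $t_0$ so that $9C_2\eta\le\frac1{48}$.

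For large $r$, the number $m=C_1+C_2\eta\,\Phi(12\log r)^2$ lies in $[1,r]$. Using $\lambda=\sqrt{r/m}\in[1,\sqrt r]$ in (3.7) gives

$$
\Phi(r)^2\le9rm\le r\big(9C_1+\tfrac1{48}\Phi(12\log r)^2\big).
$$

We claim that

$$
\int^\infty\Phi(r)^{-2}dr=\infty.\tag{3.8}
$$

This is clear if $\Phi$ is bounded. Otherwise $\Phi(r)^2\le\frac r{24}\Phi(12\log r)^2$ for large $r$. For large $r_1$, the substitution $s=12\log r$ then gives

$$
\int_{r_1}^\infty\Phi^{-2}\ge2\int_{12\log r_1}^\infty\Phi^{-2}\ge2\int_{r_1}^\infty\Phi^{-2}>0 ,
$$

which forces (3.8).

*The $H^1$ bound on $[t_0,T^*)$.* Put $X=e+\|z\|_{H^1}^2$ and $Y=\|\partial_1z\|_{H^1}^2$. The $L^2$ norms of $\partial_1z_1$ on horizontal lines and of $\partial_2z_1$ on vertical lines are at most $C(X+Y)^{1/2}$. So is, therefore, the $C^{1/2}$ seminorm of $z_1$.

If $|z_1^\pm|\ge\Phi(r)+2$ somewhere, it follows that $|z_1^\pm|>\Phi(r)$ on a disc of radius $c/(X+Y)$. For $r=C\log(X+Y)$ with $C$ large, this contradicts the definition of $\Phi$. Hence

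$$
\|z_1\|_\infty\le3\Phi\big(C\log(X+Y)\big).
$$

Every term of $Q^\pm$ contains $d=\partial_1z_1$. Integrating this derivative by parts in the energy identity for (2.2), we obtain

$$
X'+\tfrac32Y\le C\|z_1\|_\infty^2X\le C\Phi\big(C\log(X+Y)\big)^2X .
$$

If $Y>X^2$, the right side is at most $Y/2+C$, because $\Phi(r)=O(1+r)$. In all cases, then,

$$
X'+Y\le C\Phi(C\log X)^2X .
$$

By (3.8) and Osgood's lemma, $X$ is bounded and $Y$ is integrable on $[t_0,T^*)$. This contradicts (2.5). Hence $T^*=\infty$.

### Step 4. Two estimates for large times

Since $\|\nabla z_2\|_2^2=\delta$, we have $\|z_2\|_4^4\le C\delta$. For fixed $K$, the function $t\mapsto\|P_{\le K}S_{K^2}z_2\|_\infty$ is thus in $L^4(0,\infty)$. It is Lipschitz by (2.3), so it tends to zero. By (3.4), $\|z_2(t)\|_\infty\to0$. Fix $T_0$ such that $\|z_2\|_\infty\le\frac12$ for $t\ge T_0$.

We now work on intervals $[T,T']$ with $T\ge T_0$. Constants do not depend on $T$ or $T'$. The symbol $o(1)$ denotes a quantity that tends to zero as $T\to\infty$, uniformly in $T'$.

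**Lemma 3.1.** *Let $\theta^\pm$ be $\omega^\pm$ or $(\omega^\pm,\nabla\omega^\pm)$, and put $\varrho^\pm=|\theta^\pm|_2^2$. Write the equations for the components as*

$$
(\mathcal L^\pm-\partial_1^2)\theta_i^\pm=c_i\,d^\mp\theta_i^\pm+r_i^\pm,
$$

*with constants $0\le c_i\le2$. Put*

$$
R=\sum_{i,\pm}\Big|\int r_i^\pm\theta_i^\pm dx_1\Big|,\qquad Z=1+\|\theta(T)\|_2^2+\iint R .
$$

*Then*

$$
\sup_{[T,T']}\|\theta\|_2^2+\int_T^{T'}\|\partial_1\theta\|_2^2\,dt+\Big(\iint\varrho^+\varrho^-\Big)^{1/2}\le CZ .
$$

*Proof.* Put $\sigma^\pm=|z_1^\pm|_3^3$. Since $|h|_6\le|h|_2^{2/3}|\partial_1h|_2^{1/3}$,

$$
\Big|\int d^\mp h^2dx_1\Big|\le2|z_1^\mp|_3|h|_6|\partial_1h|_2\le\tfrac14|\partial_1h|_2^2+C\sigma^\mp|h|_2^2 .
$$

So, for an absolute constant $K$ and $j^\pm=\int(\mp1+z_2^\mp)|\theta^\pm|^2dx_1$,

$$
\partial_t\varrho^\pm+\partial_2j^\pm+|\partial_1\theta^\pm|_2^2\le K\sigma^\mp\varrho^\pm+2R.\tag{3.9}
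$$

The local form of Step 1 with $r=3$ is

$$
\partial_t\sigma^-+\partial_2\int(1+z_2^+)|z_1^-|^3dx_1\le3\int p^2|z_1^-|\,dx_1 .
$$

By (3.1) and (3.2), the function $m=\int_{-\infty}^{x_2}\sigma^-$ is therefore bounded and satisfies $\partial_tm\le-\frac12\sigma^-+C_3\delta$. The weight

$$
W=\exp\Big((K+1)\Big(m-C_3\int_0^t\delta\Big)\Big)
$$

lies between two positive constants. Since $j^+\le-\frac12\varrho^+$,

$$
\varrho^+\partial_tW+j^+\partial_2W\le-(K+1)W\sigma^-\varrho^+ .
$$

Multiply (3.9) for the sign $+$ by $W$ and integrate. For the sign $-$, use $\int_{x_2}^\infty\sigma^+$ in place of $m$. This bounds the first two terms in the conclusion, and also $\iint\sigma^\mp\varrho^\pm$, by $CZ$. Lemma 2.1 applied to (3.9) bounds the third. ∎

**Lemma 3.2.** *For $f,g,h\in H^1(\mathbb R)$,*

$$
\Big|\int f'gh\Big|\lesssim\Big(\int|f||f'|^2\Big)^{1/3}\big(|g|_2|h|_2\big)^{2/3}\big(|g'|_2|h'|_2\big)^{1/3}.
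$$

*Proof.* Put $A=\int|f||f'|^2$ and $\tilde f=|f|^{1/2}f$, and let $\Delta_y$ be the difference operator with step $y$. Pointwise $|\Delta_yf|^3\le2|\Delta_y\tilde f|^2$, so $|\Delta_yf|_3\lesssim A^{1/3}|y|^{2/3}$. Also

$$
|\Delta_y(gh)|_{3/2}\le|\Delta_yg|_2|h|_6+|g|_6|\Delta_yh|_2 .
$$

Homogeneous dyadic projections $\dot P_k$ have kernels of mean zero. Hence $|\dot P_kf'|_3\lesssim A^{1/3}k^{1/3}$ and

$$
|\dot P_k(gh)|_{3/2}\lesssim\min(|g|_2,k^{-1}|g'|_2)\,|h|_6+\min(|h|_2,k^{-1}|h'|_2)\,|g|_6 .
$$

Multiply these bounds, sum over $k\in2^{\mathbb Z}$, and use $|h|_6\le|h|_2^{2/3}|h'|_2^{1/3}$ and the same inequality for $g$. ∎

By the two lemmas, Hölder's inequality and (3.2),

$$
\iint\Big|\int d^\pm\theta_i^+\theta_i^-dx_1\Big|\le C\Big(\int_T^\infty\!\!\int|z_1^\pm||d^\pm|^2dx\,dt\Big)^{1/3}Z=o(1)Z.\tag{3.10}
$$

The number $Z$ is finite by the regularity of the solution. To bound $\theta$ for all time, it suffices to prove $\iint R\le o(1)Z$. Indeed, for one large $T$ this gives $Z\le2(1+\|\theta(T)\|_2^2)$ for every $T'$.

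### Step 5. The uniform $H^1$ bound

Take $\theta=\omega$. By (2.2), the remainder is

$$
r^\pm=-d^\pm\omega^\mp+2(d^\pm a^\mp-d^\mp a^\pm).
$$

The first term is covered by (3.10). The others contribute at most

$$
C\int_T^{T'}\|\partial_1z\|_4^2\|\omega\|_2\,dt\le C\int_T^{T'}\delta^{1/2}\|\partial_1\omega\|_2\|\omega\|_2\,dt=o(1)Z .
$$

Therefore

$$
\sup_t\|z\|_{H^1}^2+\int_0^\infty\|\partial_1z\|_{H^1}^2dt+\int_{T_0}^\infty\!\!\int|\omega^+|_2^2|\omega^-|_2^2\,dx_2\,dt<\infty.\tag{3.11}
$$

### Step 6. The uniform $H^2$ bound

Take $\theta=(\omega,\nabla\omega)$. The component $\omega$ is treated as in Step 5. The other components satisfy

$$
(\mathcal L^+-\partial_1^2)\partial_k\omega^+=\partial_kQ^+-\partial_kz^-\cdot\nabla\omega^+ .
$$

Testing with $\partial_k\omega^+$ produces cubic terms of orders $(1,2,2)$. Call such a term *harmless* if two of its factors are horizontal. Put the factor of order one and a horizontal factor of order two in $L^4$, and the remaining factor in $L^2$. By (3.11), a harmless term then contributes at most

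$$
C\int_T^{T'}\|\partial_1z\|_{H^1}\Lambda^{1/2}\|z\|_{H^2}\,dt=o(1)Z.\tag{3.12}
$$

For $k=1$ all terms are harmless. For $q=\partial_2\omega$, up to terms with two horizontal factors,

$$
(\mathcal L^+-\partial_1^2)q^+=2d^-q^+-d^+q^-+\omega^-(\partial_1\omega^+-\partial_2d^+)+\omega^+\partial_1(a^--\omega^-).
$$

The first term is allowed in Lemma 3.1, and the second is covered by (3.10). After multiplying the last term by $q^+$, integrate by parts in $x_1$ to obtain

$$
(\omega^--a^-)\big(q^+\partial_1\omega^++\omega^+\partial_1q^+\big).
$$

Both terms containing $a^-$ obey (3.12); for the second, put $a^-$ and $\omega^+$ in $L^4$.

Two types of term remain. The first is $\omega^-q^+f$ with $f=\partial_1\omega^+$ or $f=\partial_2d^+$. The second is $\omega^-\omega^+\partial_1q^+$. Their $x_1$-integrals are bounded by

$$
|\omega^-|_\infty|q^+|_2|f|_2\le(\varrho^+\varrho^-)^{1/2}|f|_2
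$$

and

$$
|\omega^-|_\infty|\omega^+|_2|\partial_1q^+|_2\le\big(|\omega^+|_2|\omega^-|_2\big)^{1/2}(\varrho^+\varrho^-)^{1/4}|\partial_1q^+|_2 .
$$

By (3.11), $\iint|f|_2^2$ and $\iint|\omega^+|_2^2|\omega^-|_2^2$ are $o(1)$. Hölder's inequality and Lemma 3.1 show that both types contribute $o(1)Z$.

Thus $z$ is bounded in $H^2$ and $\Lambda\in L^1(0,\infty)$. Proposition 2.3 gives the decay. ∎

## 4. Proof of Theorem 2

Constants in this section are absolute. Put $\kappa=\sqrt{\nu_M/\nu_m}$, $\bar\nu=\max(1,\nu_M)$ and

$$
E=\sup_{[0,T]}\|z\|_{H^2}^2+\int_0^T\big(\nu\|\partial_1u\|_{H^2}^2+\mu\|\partial_1b\|_{H^2}^2\big)dt .
$$

Condition (1.4) reads $\|z_0\|_{H^2}^2\le c^2\nu_m/\bar\nu$. Assume $E\le\varepsilon^2\nu_m/\bar\nu$ for a small absolute $\varepsilon$. We shall prove

$$
E\lesssim\|z_0\|_{H^2}^2+\varepsilon E.\tag{4.1}
$$

A continuity argument then gives global existence and (1.3), and Proposition 2.3 gives the decay.

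### Step 1. The interaction integral

In the notation of Proposition 2.2 with $J=[0,T]$, we have

$$
D\lesssim E/\nu_m\le\varepsilon^2,\qquad\mathcal G\lesssim\kappa E,\qquad\kappa E^{1/2}\le\varepsilon,\qquad\|z_2\|_\infty\le\tfrac12 .
$$

The proposition gives $B\lesssim\kappa E^2+EB^{1/2}+\varepsilon B$. Hence

$$
B\lesssim\kappa E^2.\tag{4.2}
$$

### Step 2. The component $d$ feels the stronger dissipation

By (2.3), with inner products and norms in $H^1$,

$$
\frac d{dt}(u_2,\partial_2b_2)=\|\partial_2b_2\|^2-\|\partial_2u_2\|^2+(\nu+\mu)(\partial_1^2u_2,\partial_2b_2)+O\big(\|\partial_1F\|\,\|d\|\big).
$$

Note that $(\partial_1^2u_2,\partial_2b_2)=-(\partial_2u_2,\partial_1^2b_2)$. Let $v$ be whichever of $u,b$ has diffusivity $\nu_M$. Put $\partial_1^2$ on $v_2$ in this term, and solve for the square that does not involve $v$. Young's inequality and (2.6) give

$$
S:=\int_0^T\|d\|_{H^1}^2dt\lesssim E+\bar\nu^2\int_0^T\|\partial_1v\|_{H^2}^2dt+ED\lesssim\frac{\bar\nu^2}{\nu_M}E.\tag{4.3}
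$$

### Step 3. Every cubic term contains $d$ or $\nabla d$

We have $\|z\|_{H^2}^2=\|z\|_2^2+\|\omega\|_{H^1}^2$. The cubic terms in the $H^2$ energy identity are therefore

$$
\int\big(Q^+\omega^++\nabla Q^+\cdot\nabla\omega^+-\partial_kz_j^-\,\partial_j\omega^+\partial_k\omega^+\big)dx
$$

and their counterparts with the signs exchanged. Each displayed term has two plus factors and one minus factor, of orders $(1,1,1)$ or $(1,2,2)$.

The terms coming from $Q^+$ contain $d$ or $\nabla d$. Since $\partial_1\omega=\partial_1a-\partial_2d$ and $\partial_2\omega=-\partial_1d-\partial_2w$, the only term without such a factor is

$$
\int(a^-+w^-)\,\partial_1a^+\,\partial_2w^+dx .
$$

Put $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$. Then $\partial_1a^+\partial_2w^+=\{a^+,w^+\}-\partial_1d^+\partial_2d^+$. Since $\int f\{g,h\}$ is invariant under cyclic permutations,

$$
\int(a^-+w^-)\{a^+,w^+\}=\int w^+\{a^-,a^+\}+\int a^+\{w^+,w^-\}.
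$$

Each term on the right contains $\partial_2a=-\partial_1d$ or $\partial_1w=\partial_2d$. It remains to estimate two kinds of term, according to the sign of the factor $d$ or $\nabla d$.

### Step 4. Terms containing $d^+$ or $\nabla d^+$

Let $f$ be this factor, $g$ the minus factor and $h$ the other plus factor. Then

$$
\int|fgh|\,dx_1\le(\rho^+\rho^-)^{1/2}|f|_2^{1/2}|\partial_1h|_2^{1/2}.
$$

By (4.2) and (4.3), the space-time integral is at most

$$
CB^{1/2}S^{1/4}D^{1/4}\lesssim(\bar\nu/\nu_m)^{1/2}E^{3/2}\le\varepsilon E .
$$

### Step 5. Terms containing $d^-$ or $\nabla d^-$

Up to sign, these have the form $\mathcal T=\int\partial_2f\,gh\,dx$, where $f=\partial^\beta z_2^-$, $|\beta|\le1$, and $g,h$ are plus factors. The orders of $f,g,h$ are at most two each and sum to at most four. By (2.3) and (2.6),

$$
\mathcal L^+f=-2\partial_2f+z^-\cdot\nabla f+\partial_1\partial^\beta(F^-+\Gamma_2^-),\qquad\mathcal L^+g=N_g+\partial_1\Gamma_g .
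$$

Here $\|N_g\|_2\lesssim I^{1/2}$, and $\Gamma_g$ is the derivative of $\Gamma^+$ corresponding to $g$. The same holds for $h$. Therefore

$$
\begin{aligned}
2\mathcal T={}&-\frac d{dt}\int fgh+\int\big[(z^-\cdot\nabla f)gh+fhN_g+fgN_h\big]\\
&-\int\big[\partial^\beta(F^-+\Gamma_2^-)\,\partial_1(gh)+\Gamma_g\,\partial_1(fh)+\Gamma_h\,\partial_1(fg)\big].
\end{aligned}
$$

The second integral is $O(I)$: pair each minus factor with a plus factor so that the two are not both of order two.

For the other integrals, consider a product of three derivatives of $H^2$ functions, of orders at most two and total order at most four. Its integral is bounded by the product of the three $H^2$ norms, by Hölder's inequality with exponents $(\infty,2,2)$ or $(4,4,2)$. So the first integral is $O(E^{3/2})$, and the last is

$$
O\big((I^{1/2}+\|\Gamma\|_{H^2})\Lambda^{1/2}E^{1/2}\big).
$$

Hence

$$
\Big|\int_0^t\mathcal T\Big|\lesssim E^{3/2}+B+E^{1/2}\big(B^{1/2}D^{1/2}+\mathcal G\big)\lesssim\kappa E^{3/2}\le\varepsilon E .
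$$

This proves (4.1) and Theorem 2. ∎

## 5. Proof of Theorem 3

A short wave packet $z^+$ will be sheared while it crosses a long, weak wave $z^-$.

If the theorem fails for some $M$, there is a sequence of parameters with $\varepsilon\to0$ and $\nu/\varepsilon^2\to0$ along which all $C_c^\infty$ data of norm at most $\varepsilon$ satisfy

$$
\sup_t\|z\|_{H^2}\le M\varepsilon.\tag{5.1}
$$

Put $A=5\sqrt M$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\langle s\rangle=\sqrt{1+s^2}$ and $y=x_2+t$.

### The packet

Fix $\varphi\in C_c^\infty((-1,1)^2)$ with $\|\varphi\|_2^2=2$. For $0\le s\le A$, put $\vartheta=y-sx_1$ and

$$
V(s,x_1,y)=-\frac1{N\langle s\rangle}\nabla^\perp\big[\varphi(x_1,\vartheta)\sin N\vartheta\big].
$$

Its leading part is $\langle s\rangle^{-1}(1,s)\,\varphi\cos N\vartheta$. The remainder is $N^{-1}\sin N\vartheta$ times a smooth field independent of $N$.

The operator $\partial_s+x_1\partial_y$ annihilates $x_1$ and $\vartheta$, and $\frac d{ds}[\langle s\rangle^{-1}(1,s)]=\langle s\rangle^{-3}\nabla\vartheta$. Thus

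$$
\Big\|(\partial_s+x_1\partial_y)V-\nabla\Big(\frac{\varphi\sin N\vartheta}{N\langle s\rangle^{3}}\Big)\Big\|_2\le\frac{C_A}N,\tag{5.2}
$$

with $C_A$ independent of $N$.

As $N\to\infty$, $\|V(s)\|_2\to1$, and the Fourier transform of $V(s)$ consists of Schwartz profiles centred at $\pm N(-s,1)$. We can therefore fix $N$ so large that

$$
\tfrac34\le\|V(0)\|_2^2\le4,\qquad\|V(0)\|_{H^2}\le2N^2,\qquad\|V(A)\|_{H^{-2}}\le\frac2{N^2A^2},\qquad\frac{AC_A}N\le\frac1{16}.
$$

From now on, implicit constants may depend on $M$, $A$ and $N$.

### The data

Choose $\psi,\chi\in C_c^\infty(\mathbb R)$ with $\psi'(x_1)=x_1$ on $[-1,1]$ and $\chi=1$ on $[-3,3]$. Set

$$
z_0^+=\varepsilon_1V(0),\quad\varepsilon_1=\frac\varepsilon{4N^2},\qquad z_0^-=\frac AL\nabla^\perp\big[\psi(x_1)\chi(x_2/L)\big],\quad L=\frac{C_*A^2}{\varepsilon^2}.
$$

Since $\|z_0^-\|_{H^2}\le CAL^{-1/2}$, a large fixed $C_*$ gives $\|z_0\|_{H^2}\le\varepsilon$. Along our sequence, $L\to\infty$ and $\nu L\to0$.

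Apply Proposition 2.2 on $J=[0,L]$. By (5.1), $X\lesssim\varepsilon^2$ and $X|J|\lesssim1$. So $B\lesssim\varepsilon^4+\varepsilon^2B^{1/2}+\varepsilon B$, and hence

$$
\int_0^L\big(\|p\|_2^2+\|z^+\otimes z^-\|_2^2\big)dt\lesssim B\lesssim\varepsilon^4.\tag{5.3}
$$

### The packet stays localized

Let $\zeta(y)\ge0$ vanish for $|y|\le\frac12\sqrt L$, equal one for $|y|\ge\sqrt L$, and satisfy $|\zeta'|\lesssim L^{-1/2}$. The local energy inequality gives

$$
\frac d{dt}\int\zeta|z^+|^2dx\lesssim L^{-1/2}\varepsilon\big(\|p\|_2+\|z^+\otimes z^-\|_2\big).
$$

The integral vanishes at $t=0$. By (5.3),

$$
\sup_{t\le L}\|z^+\|_{L^2(|y|\ge\sqrt L)}\lesssim\varepsilon^{3/2}.\tag{5.4}
$$

### The long wave is almost free

Put $\bar z=(e^{\nu t\partial_1^2}z_0^-)(x_1,x_2-t)$ and $v=z^--\bar z$. Then $v(0)=0$, $\|\nabla\bar z\|_\infty\lesssim1/L$, and

$$
(\mathcal L^--\nu\partial_1^2)v+\nabla p=-z^+\cdot\nabla\bar z .
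$$

For $\ell\ge1$ let $W=2-\tanh(y/\ell)$, so that $-1\le W'<0$. Testing with $Wv$ gives

$$
\frac d{dt}\int W|v|^2dx\le\int W'\big[(2+z_2^+)|v|^2+2pv_2\big]dx+\frac CL\int|z^+||v|\,dx .
$$

Define

$$
\mathcal N^2=\sup_{t\le L}\|v\|_2^2+\sup_{\ell\ge1}\frac1\ell\int_0^L\!\!\int_{|y|\le\ell}|v|^2dx\,dt .
$$

Young's inequality and (5.3) yield

$$
\mathcal N^2\lesssim\varepsilon^4+\frac1L\int_0^L\!\!\int|z^+||v|\,dx\,dt .
$$

The region $|y|\le\sqrt L$ contributes $O(\varepsilon L^{-1/4}\mathcal N)$ to the last term, by Cauchy–Schwarz. The rest contributes $O(\varepsilon^{3/2}\mathcal N)$, by (5.4). Since $L\sim\varepsilon^{-2}$, we obtain $\mathcal N\lesssim\varepsilon^{3/2}$. In particular $\sqrt L\,\mathcal N\to0$.

### Growth

Test the equation for $z^+$ with the divergence-free field $V(At/L,x_1,y)$:

$$
\frac d{dt}\int z^+\cdot V\,dx=\int z^+\cdot\Big(\frac AL\partial_sV+z^-\cdot\nabla V+\nu\partial_1^2V\Big)dx .
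$$

On the support of $V$ we have $|x_1|\le1$ and $|y|\le1+A$. For $t\le L$ this gives $|x_2-t|\le3L$, so on that support

$$
z^-=\frac AL\big(x_1+O(\nu L)\big)e_2+v .
$$

The gradient in (5.2) is orthogonal to $z^+$. Also $\|z^+(t)\|_2\le\|z_0^+\|_2\le2\varepsilon_1$, because $\nu=\mu$. Integrating over $[0,L]$, we find far along the sequence

$$
\int z^+(L)\cdot V(A)\,dx\ge\frac34\varepsilon_1-2\varepsilon_1\Big(\frac{AC_A}N+C\nu L+C\sqrt L\,\mathcal N\Big)\ge\frac{\varepsilon_1}2 .
$$

Consequently

$$
\|z^+(L)\|_{H^2}\ge\frac{\varepsilon_1}2\cdot\frac{N^2A^2}2=\frac{A^2\varepsilon}{16}>M\varepsilon ,
$$

which contradicts (5.1). ∎

## References

1. J. Wu, M. Yan, N. Zhu, Y. Zhu, *Stability of 2D MHD with only horizontal dissipation near a background magnetic field on $\mathbb R^2$*, arXiv:2610.28308.
2. F. Jiang, X. Ren, Y. Zhou, *On global-in-time solutions of incompressible MHD equations with small Alfvén numbers*, arXiv:2604.23735.
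3. *Global regularity for the 2D MHD equations with horizontal dissipation and horizontal magnetic diffusion*, arXiv:2612.02870.
4. C. Cao, D. Regmi, J. Wu, *The 2D MHD equations with horizontal dissipation and horizontal magnetic diffusion*, J. Differential Equations 254 (2013).
5. S. Ding, R. Pan, Y. Zhu, *Global well-posedness of 2D incompressible MHD equations without magnetic diffusion*, arXiv:2505.15532.
6. Y. Cai, Z. Lei, *Global well-posedness of the incompressible magnetohydrodynamics*, Arch. Ration. Mech. Anal. 228 (2018).
7. M. Paicu, N. Zhu, *Stability for the Navier–Stokes and incompressible porous media equations with only vertical dissipation on $\mathbb R^2$*, arXiv:2611.23937.
8. S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
9. C. Cao, J. Wu, *Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation*, Arch. Ration. Mech. Anal. 208 (2013).
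10. J. Li, E. S. Titi, *Global well-posedness of the 2D Boussinesq equations with vertical dissipation*, Arch. Ration. Mech. Anal. 220 (2016).
11. J. Glimm, *Solutions in the large for nonlinear hyperbolic systems of equations*, Comm. Pure Appl. Math. 18 (1965).
12. J. Heyvaerts, E. R. Priest, *Coronal heating by phase-mixed shear Alfvén waves*, Astron. Astrophys. 117 (1983).
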